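\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\Dn}{\mathfrak{D}_{n\text{-var}}}
\newcommand{\Dh}{\mathfrak{D}^h_{n\text{-var}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\acl}{\operatorname{acl}}
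\newcommand{\claim}[1]{\medskip\noindent\underline{Claim #1.}}
\newcommand{\pfclaim}[1]{\smallskip\noindent{\it Proof of Claim #1.}}

\title{Optimal $n$-variable theorems for dividing lines given by positive configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim's $n$-variable theorem says that the failure of a dividing line in his class $\Dn$ has a witness $\varphi(x,y)$ whose consistent part has full algebraic dimension. It gives no bound on $|x|$. We strengthen its conclusion from non-algebraicity to instability, for all of $\Dn$ and for its higher-arity extension. We then find the best bound on $|x|$ for every dividing line that Kim shows to lie in $\Dn$. Six of them were known to need only one variable. For the others,
\begin{itemize}
\item[(i)] one variable suffices for NGP and NPM$^{(2)}$,
\item[(ii)] two variables suffice for NBTP, and one does not,
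\item[(iii)] there is no bound for NCTP, NWP, or NPM$^{(k)}$ with $k\ge3$: for every $n$, some theory needs exactly $n$ variables.
\end{itemize}
The case of NCTP answers a question of Hanson. Along the way we show that NBTP is the union of NTP$_1$ and NTP$_2$, and we construct an NATP theory with CTP.
\end{abstract}

\maketitle

\section{Introduction}

We study how many free variables are needed to witness a configuration of consistent and inconsistent formulas. A {\it one-variable theorem} says that a witness $\varphi(x,y)$ can always be found with $|x|=1$. Such theorems were proved by Shelah \cite{She90} for OP, IP and TP, by Chernikov \cite{Che14} for TP$_2$, by Chernikov and Ramsey \cite{CR16} for TP$_1$, and by Ahn, Kim and Lee \cite{AKL23} for ATP. Garc\'ia and Mennuni \cite[Question 4.2]{GM22} asked for a uniform proof of results of this kind.

Kim \cite{Kim26} introduced a class $\Dn$ of dividing lines, and a larger class $\Dh$ that allows higher arity. He showed that $\Dn$ contains the six dividing lines just mentioned, together with NBTP, NCTP, NWP, NGP and NPM$^{(k)}$ for $k\geq 2$. His {\it $n$-variable theorem} \cite[Theorem 4.3]{Kim26} produces a witness whose consistent part has some realization that is algebraically independent over the parameters. He offers it as a weak substitute for a one-variable theorem, and uses it to prove preservation results. As far as we know, the one-variable problem was open for all five of the additional families. For CTP it was posed by Hanson \cite[Section 1]{Han23}.

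We improve the $n$-variable theorem in two ways. The first applies to every member of $\Dh$. If a witness has as few free variables as possible, then in {\it every} realization of its consistent part, each coordinate has an {\it unstable} type over the parameters and the other coordinates (Theorem \ref{thm:short}). It follows that every member of $\Dh$ contains all stable theories. This answers the two questions that close \cite[Section 8]{Kim26}.

The second, which is our main result, determines how small $|x|$ can be made. The table gives the least $n$ such that every theory outside the dividing line has a witness with $|x|\le n$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcl}
\hline
Dividing line & Optimal $n$ & Reference\\
\hline
stable, NIP, simple, NTP$_1$, NTP$_2$, NATP & $1$ & previously known\\
NGP, NPM$^{(2)}$ & $1$ & Theorem \ref{thm:one}\\
NBTP & $2$ & Theorem \ref{thm:btp}, Proposition \ref{prop:btp}\\
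NCTP, NWP & no bound & Theorem \ref{thm:ctp}\\
NPM$^{(k)}$ for $k\ge3$ & no bound & Theorem \ref{thm:pm}\\
\hline
\end{tabular}
\end{center}

Thus the $n$-variable theorem becomes a one-variable theorem for NGP and NPM$^{(2)}$. For NCTP, NWP and NPM$^{(3)}$, the absence of a bound in Kim's statement cannot be repaired.

The proofs also separate several classes. Hanson \cite{Han25} noted that no separation was known even between NBTP and NPM$^{(2)}$, the two ends of this part of the classification. We obtain
\begin{itemize}
\item[(i)] $\mathrm{NBTP}=\mathrm{NTP}_1\cup\mathrm{NTP}_2\subsetneq\mathrm{NCTP}$,
\item[(ii)] $\mathrm{NCTP}\subsetneq\mathrm{NATP}$ and $\mathrm{NWP}\subsetneq\mathrm{NGP}$,
\item[(iii)] the New Kim's Lemma of Kruckman and Ramsey \cite{KR24} does not imply NBTP.
\end{itemize}

Section \ref{sec:short} follows the plan of Kim's proof, with local stability in place of finiteness. Section \ref{sec:one} uses the usual scheme for one-variable theorems, as in \cite{Che14,CR16,AKL23}: either the first variable is already a witness, or it can be turned into a parameter. The new ingredient is a pair of operations on permutations that makes this scheme work for grids. Section \ref{sec:btp} treats NBTP. The examples in Sections \ref{sec:ctp} and \ref{sec:pm} share one idea. A realization must lie over a point $z$ that depends on the consistent set, so $z$ cannot be a parameter. The remaining information is attached to $n$-element subsets of the fiber over $z$, so fewer than $n$ variables cannot reach it.

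\section{Preliminaries}

Theories are complete and one-sorted, and $\MM$ is a monster model. We regard a structure with finitely many sorts as one-sorted by taking the disjoint union of the sorts and naming each by a predicate. A function symbol returns its first argument outside its intended domain. We write $\la A\ra$ for the substructure generated by $A$.

\subsection{Dividing lines}

\begin{notation}
On trees of sequences, $\unlhd$ is extension, $\wedge$ is the meet, $<_{lex}$ is the lexicographic order, $l(\eta)$ is the length, and concatenation is written as juxtaposition.
\begin{itemize}
\item[(i)] A {\it descending comb} is an antichain in $\omega^{<\omega}$ in which $\eta_0<_{lex}\eta_1<_{lex}\eta_2$ implies $\eta_0\wedge\eta_2=\eta_1\wedge\eta_2\lhd\eta_0\wedge\eta_1$. An example is $\{0^i1:i<\omega\}$.
\item[(ii)] A sequence of nonempty nodes is {\it left-leaning} if the term following $\nu i$ properly extends $\nu j$ for some $j\le i$. It is {\it strictly} so if always $j<i$.
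\item[(iii)] It is {\it right-veering} if the term following $\nu i$ extends $\nu j$ for some $j>i$. It is {\it strictly} so if the extension is always proper.
\item[(iv)] A sequence $\eta_0,\dots,\eta_r$ in $(2^2)^\omega$ is a {\it right-$1$-comb} if for each $i<r$ there are $\tau$ and $e<2$ such that $\eta_i$ extends $\tau(0,e)$ and all later terms extend $\tau(1,e)$. An {\it up-$1$-comb} is defined in the same way with $\tau(e,0)$ and $\tau(e,1)$.
\end{itemize}
Given $\varphi(x,y)$ and parameters $(a_\eta)$, we call a set $X$ of indices {\it consistent} if $\{\varphi(x,a_\eta):\eta\in X\}$ is consistent, and similarly for {\it $k$-inconsistent}.
\end{notation}

\begin{definition}
A formula $\varphi(x,y)$ has one of the following properties if there are parameters as described, for some $k<\omega$ where $k$ is not specified.
\begin{itemize}
\item[(i)] TP$_1$: indices in $\omega^{<\omega}$, paths consistent, incomparable pairs inconsistent.
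\item[(ii)] TP$_2$: indices in $\omega^2$, sets with at most one point in each row consistent, rows $2$-inconsistent.
\item[(iii)] ATP \cite{AKL23}: indices in $\omega^{<\omega}$, antichains consistent, paths $2$-inconsistent.
\item[(iv)] CTP \cite{Mut22,Han23}: indices in $\omega^{<\omega}$, descending combs consistent, paths $k$-inconsistent.
\item[(v)] BTP \cite{KR24}: indices in $\omega^{<\omega}\setminus\{\emptyset\}$, left-leaning sequences consistent, right-veering sequences $k$-inconsistent.
\item[(vi)] WP, a {\it $(k,1,1)$-weave} \cite{Han25}: indices in $(2^2)^\omega$, right-$1$-combs consistent, up-$1$-combs $k$-inconsistent.
\item[(vii)] GP, an {\it infinite $k$-grid} \cite{Han25}: indices in $\omega^2$ with the product order, chains consistent, antichains $k$-inconsistent.
\item[(viii)] PM$^{(k)}$ \cite{Bai24}: for every finite $k$-uniform hypergraph, parameters indexed by its vertices such that the consistent sets are exactly the cliques.
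\end{itemize}
A theory has a property if some formula has it, and the prefix N denotes the negation.
\end{definition}

Kim uses a variant of BTP from \cite{AK26}, which we call {\it weak BTP}. It asks only that strictly left-leaning sequences be consistent, and that strictly right-veering sequences and sets of siblings be $k$-inconsistent. (He indexes it by an ill-founded tree, which makes no difference by compactness.) A formula with BTP has weak BTP, and our results cover both versions. With this understood, Kim's configurations for (iv)--(viii) are the ones above made indiscernible, and passing between the two does not change $x$.

\begin{fact}\label{fact:known}
Let $T$ be a theory.
\begin{itemize}
\item[(i)] \cite{CR16,Che14,AKL23} If $T$ has TP$_1$, TP$_2$ or ATP, then a formula with $|x|=1$ has the same property.
\item[(ii)] \cite{KR24,Mut22,AK26} If $T$ has BTP or weak BTP, then it has TP$_1$ and TP$_2$.
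\item[(iii)] \cite[Proposition 2.4]{KR20} Suppose $c_i\equiv_{c_{<i}d_{<i}}d_i$ for all $i<\omega$, the set $\{\varphi(x,d_i)\}_{i<\omega}$ is consistent, and $\{\varphi(x,c_i)\}_{i<\omega}$ is $k$-inconsistent. Then $T$ has SOP$_1$.
\end{itemize}
\end{fact}

\begin{lemma}\label{lem:impl}
A formula with WP or ATP has CTP. If $k\geq3$ and $\varphi(x,y)$ is PM$^{(k)}$, then a formula with the same $x$ is PM$^{(3)}$.
\end{lemma}

\begin{proof}
The case of ATP is immediate. For WP, fix $m$ and define maps on $m^{<m}$ by
\[
g(\emptyset)=\emptyset,\qquad g(\sigma j)=g(\sigma)(0,1)(1,0)^{m-j}(0,0),\qquad h(\sigma)=g(\sigma)(0,0)^\omega.
\]
Then $h$ sends a path to an up-$1$-comb. It sends a descending comb, listed in decreasing lexicographic order, to a right-$1$-comb. Now apply compactness.

Given a $3$-uniform hypergraph, add a set $W$ of $k-3$ new vertices. Take as non-edges the sets $e\cup W$, where $e$ is an old non-edge. The conjunction of $\varphi(x,y)$ with the $k-3$ instances indexed by $W$ realizes the given hypergraph.
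\end{proof}

\subsection{Generalized indiscernibles}

A family $(a_v)_{v\in\CI}$ indexed by a structure $\CI$ is {\it indiscernible} if the type of $a_{v_1}\dots a_{v_m}$ depends only on the quantifier-free type of $v_1\dots v_m$. The structure $\CI$ has the {\it modeling property} if for each family there is an indiscernible one with the following property: any formula that holds in the first family for all index tuples of a given quantifier-free type does so in the second.

\begin{fact}\label{fact:model}
The following have the modeling property.
\begin{itemize}
\item[(i)] \cite{TT12,KKS14} The tree $\omega^{<\omega}$ in the language $\{\unlhd,\wedge,<_{lex}\}$, and its expansion by predicates for the levels. The corresponding families are called {\it strongly indiscernible} and {\it s-indiscernible}.
\item[(ii)] \cite{NR83,BF13,Sco15} The Fra\"iss\'e limits of the finite ordered $k$-uniform hypergraphs, and of the finite sets with two linear orders.
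\end{itemize}
\end{fact}

\section{Shortest witnesses}\label{sec:short}

A member $D$ of $\Dh$ is given by a structure $\CI$, a number $k$, a set $X\subseteq\CI^k$, and a finite collection $\bar Y$ of subsets of $\CI^k$. The members of $\Dn$ have $k=1$. For $\eta\in\CI^k$, write $a_\eta$ for the concatenation of the $k$ tuples it indexes. A {\it witness} of $T\notin D$ is a formula $\varphi(\bar x,y)$ with an indiscernible family $(a_v)_{v\in\CI}$ for which $X$ is consistent and each $Y\in\bar Y$ is inconsistent. We need only two consequences of the conditions in \cite[Definitions 3.3 and 10.2]{Kim26}. They come from conditions (iii) and (vii) there.
\begin{itemize}
\item[(C1)] For each finite $Z\subseteq\CI$ there is an embedding $f:\CI\to\CI$ with two properties. Tuples from $f(\CI)$ with the same quantifier-free type have the same quantifier-free type over $Z$. Every finite tuple of members of $X$ has the quantifier-free type of a tuple of members of $X\cap f(\CI)^k$.
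\item[(C2)] For some $Y\in\bar Y$, every member of $Y$ has the quantifier-free type of a member of $X$.
\end{itemize}

\begin{theorem}\label{thm:short}
Let $D\in\Dh$, and let $\varphi(\bar x,y)$ and $A=(a_v)_{v\in\CI}$ witness $T\notin D$ with $|\bar x|$ minimal. Let $\bar b$ be any realization of $\{\varphi(\bar x,a_\eta)\}_{\eta\in X}$. Let $b$ be one of its coordinates and $\check b$ the tuple of the others. Then for every $\theta(x)\in\tp(b/A\check b)$, the formula
\[
\chi(x;y):=\theta(x)\wedge\varphi(x,\check b,y)
\]
has the order property. In particular $b\notin\acl(A\check b)$, so $\bar b$ has algebraic dimension $|\bar x|$ over $A$.
\end{theorem}

\begin{proof}
Suppose $\chi$ is stable. Then the space of global $\chi$-types has finite Cantor--Bendixson rank, and all its points are definable \cite[Chapter 1]{Pil96}. The types containing $\{\chi(x,a_\eta)\}_{\eta\in X}$ form a nonempty closed subset. Let $q_1,\dots,q_r$ be its finitely many points of maximal rank. The set
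\[
\{c:\chi(x,c)\in q_1\cap\dots\cap q_r\}
\]
is definable and invariant over $A\check b$. So it is defined by a formula $\psi_0(\check b,y,a_Z)$ with $Z\subseteq\CI$ finite. Choose $m$ such that each $Y\in\bar Y$ has an inconsistent subset of size at most $m$. Put
\[
\psi(\check x;y,z):=\psi_0(\check x,y,z)\wedge\forall y_1\dots y_m\Big(\bigwedge_{j}\psi_0(\check x,y_j,z)\to\exists x\bigwedge_{j}\varphi(x,\check x,y_j)\Big).
\]
Since $q_1$ is consistent, $\psi(\check b;a_\eta,a_Z)$ holds for all $\eta\in X$.

Take $f$ as in (C1). The family $a'_v:=a_{f(v)}a_Z$ is indiscernible, and we consider the instances $\psi(\check x;a_{f(\eta)},a_Z)$. For finite $X_0\subseteq X$, the set $f(X_0)$ has the same quantifier-free type over $Z$ as a subset of $X$. Hence $X$ is consistent for $\psi$. By the choice of $m$, each $Y\in\bar Y$ is inconsistent for $\psi$.

If $\check x$ is nonempty, this is a shorter witness, a contradiction. If $\check x$ is empty, the instances are sentences. They are true for $\eta\in X$, and so they are true throughout the set $Y$ of (C2). This contradicts the inconsistency of $Y$.
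\end{proof}

\begin{corollary}
Every $D\in\Dh$ contains all stable theories.
\end{corollary}

\begin{remark}
The class of stable theories belongs to $\Dn$ \cite[Section 3]{Kim26}. So dense linear orders and the random graph show that the order property in Theorem \ref{thm:short} can be replaced neither by IP nor by the strict order property.
\end{remark}

\section{One-variable theorems for NGP and NPM$^{(2)}$}\label{sec:one}

We treat the two dividing lines together.

\begin{notation}
A {\it permutation graph} is a set with two linear orders $<_1,<_2$. We view it as a graph ordered by $<_1$, in which two points are adjacent when the orders agree on them. This ordered graph determines $<_2$.

Let $\CG$ be either the class of all finite ordered graphs or the class of finite permutation graphs. Let $\CI$ be its Fra\"iss\'e limit. A {\it $\CG$-graph} is a nonempty, at most countable ordered graph whose finite induced subgraphs lie in $\CG$. Every $\CG$-graph embeds in $\CI$. We write $K_r$ for the clique on $r$ vertices.

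A formula {\it realizes} $\CG$ if there are parameters indexed by $\CI$ for which cliques are consistent and non-adjacent pairs are inconsistent.
\end{notation}

Fix a theory $T$ and a tuple of variables $x$.

\begin{definition}
Let $(a_v)_{v\in\CI}$ be indiscernible, and let $p_m(x,y_1,\dots,y_m)$ be a partial type over $\emptyset$ for each $m\geq1$. For $G\subseteq\CI$, put
\[
\Sigma(G):=\bigcup\{p_m(x,a_{v_1},\dots,a_{v_m}): v_1<\dots<v_m\text{ is a clique in }G\}.
\]
These data form a {\it system} if $\Sigma(G)$ is consistent for every finite clique $G$. A graph $G\in\CG$ is {\it good} if $\Sigma(G)$ is consistent for every system. By indiscernibility, this does not depend on the copy of $G$ in $\CI$.
\end{definition}

Cliques are good, and so are induced subgraphs of good graphs.

\begin{definition}
An {\it operation} consists of finite sets $S$ and $C$, and a rule assigning to each $\CG$-graph $G$ a $\CG$-graph $F(G)$ on $(G\times S)\sqcup C$. We require each embedding $G\to G'$ to induce an embedding $F(G)\to F(G')$. The {\it projection} of $W\subseteq F(G)$ is $\{v:(v,s)\in W\text{ for some }s\}$.
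\end{definition}

\begin{lemma}\label{lem:transfer}
Let $F$ be an operation such that every $F(K_r)$ is good. Let $G$ be good, and let $H\subseteq F(G)$ be an induced subgraph each of whose cliques projects to a possibly empty clique of $G$. Then $H$ is good.
\end{lemma}

\begin{proof}
Fix a system, and identify $F(\CI)$ with a subgraph of $\CI$. Let $a'_v$ list the tuples $a_w$ for $w\in F(\{v\})$. Then $(a'_v)_{v\in\CI}$ is indiscernible. Define $p'_m$ by
\[
p'_m(x,a'_{v_1},\dots,a'_{v_m})=\Sigma\big(F(\{v_1,\dots,v_m\})\big)\qquad\text{for cliques }v_1<\dots<v_m.
\]
This does not depend on the clique. Since every $F(K_r)$ is good, we have a new system, with associated types $\Sigma'$. Take $G\subseteq\CI$. Then $\Sigma'(G)$ is consistent, and it contains $\Sigma(H)$ by the assumption on $H$.
\end{proof}

For $v\in G$, let $G[v\to G']$ be obtained by replacing $v$ with an interval isomorphic to $G'$, whose vertices are joined to the rest as $v$ was. Both classes $\CG$ are closed under this substitution.

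\begin{lemma}\label{lem:subst}
If $G$ and $G'$ are good, then so is $G[v\to G']$.
\end{lemma}

\begin{proof}
The operation that substitutes $K_r$ for every vertex sends cliques to cliques. So $G[v\to K_r]$ is good by Lemma \ref{lem:transfer}. Now apply that lemma to the operation $G'\mapsto G[v\to G']$, with $C=G\setminus\{v\}$.
\end{proof}

\begin{proposition}\label{prop:good}
If no formula with free variable part $x$ realizes $\CG$, then every $G\in\CG$ is good.
\end{proposition}

\begin{proof}
A non-adjacent pair is good, since otherwise a finite conjunction from the type $p_1$ of some system would realize $\CG$. We use induction on the number of non-edges of $G$. Cliques give the base case.

\medskip\noindent\underline{Case 1.} $\CG$ is the class of all ordered graphs.

\smallskip
Let $u,v\in G$ be non-adjacent. Define an operation with $S=\{u,v\}$ and $C=G\setminus S$. In $F(G')$, replace each $s\in S$ with the interval $G'\times\{s\}$, joined to $C$ as $s$ was. Distinct vertices $(w,s)$ and $(w',s')$ are adjacent when $w,w'$ are equal or adjacent.

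The graph $F(K_r)$ is obtained from $G$ by adding the edge $uv$ and substituting cliques for $u$ and $v$. It is good by induction and Lemma \ref{lem:subst}. Take $G'=\{w,w'\}$ with no edge. Then $C\cup\{(w,u),(w',v)\}$ is a copy of $G$, and each of its cliques projects to at most one vertex. So $G$ is good by Lemma \ref{lem:transfer}.

\medskip\noindent\underline{Case 2.} $\CG$ is the class of permutation graphs.

\smallskip
Both two-vertex graphs are good. By Lemma \ref{lem:subst}, goodness is therefore preserved by adding a point that is extreme in both orders. We use two operations with $C=\emptyset$.
\begin{itemize}
\item[$\ast$] $\mathsf V(G)=G\times\{-,+\}$. In $<_1$, the copy $G\times\{-\}$ comes first and is reversed, and $G\times\{+\}$ follows in its own order. The order $<_2$ is lexicographic: compare in $G$ by $<_2$, and then put $-$ before $+$.
\item[$\ast$] $\mathsf R(G)=G\times\{0,1\}$. The order $<_1$ is lexicographic: compare in $G$ by $<_1$, and then put $0$ before $1$. In $<_2$, the copy $G\times\{0\}$ precedes $G\times\{1\}$, and each keeps its own order.
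\end{itemize}

\claim{1} Every $\mathsf V(K_r)$ is good.

\pfclaim{1} The graph $\mathsf V(K_1)$ is a clique. To pass from $\mathsf V(K_r)$ to $\mathsf V(K_{r+1})$, add a point that is $<_1$-first and $<_2$-last, and then a point that is last in both orders. $\dashv$

\claim{2} Every $\mathsf R(K_r)$ is good.

\pfclaim{2} The points of $\mathsf R(K_r)$ can be named so that
\[
u_1<_1v_1<_1\dots<_1u_r<_1v_r,\qquad u_1<_2\dots<_2u_r<_2v_1<_2\dots<_2v_r.
\]
For $r=1$ this is a clique. Suppose $\mathsf R(K_r)$ is good. Inside $\mathsf V(\mathsf R(K_r))$, let $H$ consist of the $+$ copy, whose points we call $u_i,v_i$ again, and the point $v_0:=(v_1,-)$. The point $v_0$ is $<_1$-first in $H$, and lies between $u_r$ and $v_1$ in $<_2$. So its neighbors are exactly $v_1,\dots,v_r$. Hence every clique of $H$ projects to a clique, and $H$ is good by Claim 1 and Lemma \ref{lem:transfer}. Adding a point $u_0$ that is first in both orders gives $\mathsf R(K_{r+1})$. $\dashv$

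\medskip
Now suppose $G$ is not a clique. There are $<_2$-consecutive points $c<_2d$ with $d<_1c$. Let $G'$ be obtained by interchanging them in $<_2$. Then $G'$ is $G$ with the extra edge $cd$, so it is good by induction. Send $w\in G$ to $(w,0)$ if $w\le_2c$ in $G$, and to $(w,1)$ otherwise. This embeds $G$ in $\mathsf R(G')$, because $c$ and $d$ go to different copies. Every clique of $G$ is a clique of $G'$. So $G$ is good by Claim 2 and Lemma \ref{lem:transfer}.
\end{proof}

\begin{theorem}\label{thm:one}
Let $T$ be a theory.
\begin{itemize}
\item[(i)] If $T$ is PM$^{(2)}$, then a formula with $|x|=1$ is PM$^{(2)}$.
\item[(ii)] If $T$ has an infinite $k$-grid for some $k$, then a formula with $|x|=1$ has an infinite $2$-grid.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that if some formula realizes $\CG$, then a formula in one free variable does. Let $\varphi(x,x';y)$ realize $\CG$ with $(a_v)_{v\in\CI}$, where $|x|=1$ and $x'$ is nonempty. By Fact \ref{fact:model} we may assume the family is indiscernible. Suppose no formula in $x$ alone realizes $\CG$. The types
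\[
p_m(x,y_1,\dots,y_m):=\Big\{\exists x'\bigwedge_{i}\varphi(x,x';y_i)\Big\}
\]
give a system. By Proposition \ref{prop:good} and compactness, some $b$ realizes $\Sigma(\CI)$. Then $\varphi$ realizes $\CG$ with free variable part $x'$ and parameters $(b,a_v)$. We conclude by induction on the number of free variables.

Realizing the class of all ordered graphs is the same as being PM$^{(2)}$. This proves (i).

For (ii), let $\CG$ be the class of permutation graphs, and let $\varphi(x,y)$ have an infinite $k$-grid. A finite permutation graph maps into $\omega^2$ by sending a point to its ranks in the two orders. Cliques go to chains, and independent sets go to antichains. Compactness and Fact \ref{fact:model} give an indiscernible family on $\CI$ with cliques consistent and independent $k$-sets inconsistent. The system with $p_1=\{\varphi\}$ and $p_m=\emptyset$ for $m>1$ shows that the edgeless graph on $k$ vertices is not good. By Proposition \ref{prop:good}, some formula realizes $\CG$, and hence one with $|x|=1$ does.

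Finally, $\omega^2$ with its two lexicographic orders embeds in $\CI$. Two points of $\omega^2$ are comparable in the product order exactly when these orders agree on them. So this formula has an infinite $2$-grid.
\end{proof}

The passage from $k$-grids to $2$-grids, without control of $|x|$, was previously proved in \cite[Section 3]{Kim26}.

\section{A two-variable theorem for NBTP}\label{sec:btp}

\begin{theorem}\label{thm:btp}
The following are equivalent.
\begin{itemize}
\item[(i)] $T$ has BTP.
\item[(ii)] $T$ has both TP$_1$ and TP$_2$.
\item[(iii)] A formula with $|x|=2$ has BTP, with $k=2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Fact \ref{fact:known}(ii), only the implication from (ii) to (iii) needs proof. By Fact \ref{fact:known}(i), there are single variables $x_0,x_1$, a formula $\psi(x_0,y_0)$ with TP$_2$ witnessed by $(b_{i,j})$, and a formula $\chi(x_1,y_1)$ with TP$_1$ witnessed by $(c_\eta)$. We show that $\psi\wedge\chi$ has BTP. By compactness it is enough to treat the nonempty nodes of $m^{\le m}$ for each $m$. Define
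\[
g(\emptyset)=\emptyset,\qquad h(\nu i)=g(\nu)0^{m-i},\qquad g(\nu i)=h(\nu i)1,\qquad a_{\nu i}=(b_{l(\nu),i},\,c_{h(\nu i)}).
\]
Note that $\sigma\lhd\rho$ implies $g(\sigma)\unlhd h(\rho)$.

Suppose $\rho$ follows $\nu i$ in a left-leaning sequence. Then $\nu j\lhd\rho$ for some $j\le i$, so
\[
h(\nu i)\unlhd g(\nu)0^{m-j}1\unlhd h(\rho).
\]
Thus $h$ maps the sequence into a path, and the instances of $\chi$ are consistent. The lengths of the terms increase, so the instances of $\psi$ are consistent too. The two formulas have different free variables, so the sequence is consistent.

Suppose $\rho$ comes anywhere after $\nu i$ in a right-veering sequence. By induction along the sequence, $\nu j\unlhd\rho$ for some $j>i$. If $\rho=\nu j$, the two instances of $\psi$ are inconsistent. Otherwise $h(\rho)$ extends $g(\nu)0^{m-j}1$, which is incomparable with $h(\nu i)$. Then the two instances of $\chi$ are inconsistent.
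\end{proof}

\begin{proposition}\label{prop:btp}
There is a theory with BTP in which no formula with $|x|=1$ has weak BTP.
\end{proposition}

\begin{proof}
Let $M_0$ be a dense linear order without endpoints, which has TP$_1$ and is NTP$_2$. Let $M_1$ be a model of the generic theory of parametrized equivalence relations, which has TP$_2$ and is NSOP$_1$ \cite{CR16}. Their disjoint union has BTP by Theorem \ref{thm:btp}. We work in a monster model of its theory, and keep the names $M_0,M_1$ for the two parts.

Suppose $\varphi(x,y)$ has weak BTP and $|x|=1$. The trace of $\varphi(x,a)$ on $M_e$ is definable in $M_e$ alone, uniformly in $a$. So we may assume that $a_\eta=a^0_\eta a^1_\eta$ with $a^e_\eta$ in $M_e$, and that the trace on $M_e$ is $\varphi_e(x,a_\eta^e)$. We may also assume that the tree is s-indiscernible, with an arbitrary parameter at the root.

Consider the sequences $(\nu_it_i)_{i<\omega}$ with $\nu_0=\emptyset$, $\nu_{i+1}=\nu_ij_i$ and $j_i<t_i$. They are strictly left-leaning, and all have the same quantifier-free type in the language with levels. Hence there is one $e$ such that all of them are consistent for $\varphi_e$.

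If $e=0$, the array $(a^0_{0^i(j+1)})_{i,j<\omega}$ has $k$-inconsistent rows and consistent transversals. This is impossible in an NTP$_2$ theory. If $e=1$, put $c_i=a^1_{1^i0}$ and $d_i=a^1_{1^i2}$. The $d_i$ are consistent for $\varphi_1$. The $c_i$ are $k$-inconsistent, since $(1^i0)_i$ is strictly right-veering. Also $c_i\equiv_{c_{<i}d_{<i}}d_i$ by s-indiscernibility. So $M_1$ has SOP$_1$ by Fact \ref{fact:known}(iii), a contradiction.
\end{proof}

\begin{corollary}
New Kim's Lemma does not imply NBTP, and $\mathrm{NBTP}\subsetneq\mathrm{NCTP}$.
\end{corollary}

\begin{proof}
The generic theory of parametrized dense linear orders has TP$_1$ and TP$_2$, and it satisfies New Kim's Lemma \cite{KR24}. It has BTP by Theorem \ref{thm:btp}. Moreover, NBTP implies New Kim's Lemma \cite{KR24}, which implies NCTP \cite{Han23}.
\end{proof}

\section{Combs and weaves in many variables}\label{sec:ctp}

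\subsection{Labeled trees}

\begin{definition}
A {\it labeled tree} is a meet-semilattice in which the points below any given point form a chain. In addition, $<$ is partitioned into relations $<_\lambda$ for $\lambda\in2^2$. We require that, for $d<e$ and $d<e'$, the pairs $(d,e)$ and $(d,e')$ have the same label if and only if $d<e\wedge e'$. The sets $\{e:d<_\lambda e\}$ are the {\it cones} at $d$. A {\it subtree} is a subset closed under meets.
\end{definition}

\begin{lemma}\label{lem:sap}
Finite labeled trees, including the empty one, have strong amalgamation.
\end{lemma}

\begin{proof}
Every finite extension of a nonempty $Q$ is built from one-point extensions of two kinds. The first inserts a point immediately below some $d\in Q$, with a specified label towards $d$. The second adds a leaf in an empty cone. Indeed, to add $s$, first add $\max_{d\in Q}(s\wedge d)$ and then $s$.

Each such step can be carried out with a new point in any finite $R\supseteq Q$. For the first kind, insert the point immediately below $d$ in $R$. For the second, add a leaf in the given cone, placing it above a maximal point of that cone of $R$ if there is one. If $Q$ is empty, start with any new point.
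\end{proof}

Let $Q$ be a nonempty finite subtree of a labeled tree $P$. For $d\in Q$, let $d^-$ be its predecessor in $Q$, or $-\infty$ if there is none. The {\it regions} of $Q$ are the cones at points of $Q$ that are disjoint from $Q$, and the sets
\[
N_d:=\{e:d^-<e\wedge d<d\}\qquad(d\in Q).
\]
They partition $P\setminus Q$. Each is closed under meets and is quantifier-free definable over $Q$.

\begin{lemma}\label{lem:regions}
The union of $Q$ with any collection of regions is a subtree. Suppose $Q',R\supseteq Q$ are subtrees and no region meets both. Then $Q'\cap R=Q$ and $Q'\cup R$ is a subtree. Its structure is determined by the structures of $Q'$ and $R$ over $Q$.
\end{lemma}

\begin{proof}
If $m\le s$ and the interval $[m,s]$ misses $Q$, then $m$ and $s$ lie in the same region. So if $s$ and $e$ do not lie in a common region, then $[s\wedge e,s]\cup[s\wedge e,e]$ contains some $d\in Q$. Say $s\wedge e\le d\le s$. This means that $d\le s$ and no cone at $d$ contains both points, which can be read from the separate types of $s$ and $e$ over $Q$.

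Then $s\wedge e=d\wedge e$, and this point lies in $Q$ or in the region of $e$. Also $e<_\lambda s$ holds exactly when $e<_\lambda d$ or $e=d<_\lambda s$. Finally, $s\le e$ is possible only when $s=d$. All the assertions follow.
\end{proof}

\subsection{The theories $T_n$}

\begin{definition}
Fix $n\ge1$. Let $\CK_n$ be the class of finite structures with sorts $P,U,C$ and the following data.
\begin{itemize}
\item[(i)] $P$ is a labeled tree, and $\pi:U\to P$ is a function.
\item[(ii)] An {\it address} is a pair $(S,\beta)$, where $S$ is an $n$-element subset of a fiber $\pi^{-1}(z)$ and $\beta\le z$. There is a function $f$ from addresses to $C$.
\end{itemize}
\end{definition}

The class is closed under substructures and is uniformly locally finite. To amalgamate, use Lemma \ref{lem:sap} on $P$, take disjoint unions over the base on $U$ and $C$, and send all new addresses to a new point of $C$. So $\CK_n$ has a Fra\"iss\'e limit. Its theory $T_n$ is $\omega$-categorical and eliminates quantifiers. Any member of $\CK_n$ extending a finite substructure $E$ of $\MM$ embeds in $\MM$ over $E$.

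\begin{proposition}\label{prop:weave}
In $T_n$, a formula with $|x|=n$ has a $(2,1,1)$-weave.
\end{proposition}

\begin{proof}
Let $\varphi(x_1,\dots,x_n;y,c)$ say the following.
\begin{itemize}
\item[$\ast$] $S=\{x_1,\dots,x_n\}$ is an $n$-element subset of a fiber $\pi^{-1}(z)$.
\item[$\ast$] For $\beta=y\wedge z$ and some $e<2$, we have $\beta<_{(0,e)}y$ and $\beta<_{(1,e)}z$.
\item[$\ast$] $f(S,\beta)=c$.
\end{itemize}
By compactness it suffices to treat a finite $V\subseteq(2^2)^\omega$. Embed in $P(\MM)$ the labeled tree that $V$ generates. Choose distinct $c_\eta\in C(\MM)$, and put $a_\eta=(\eta,c_\eta)$.

Let $\eta_0,\dots,\eta_r$ be a right-$1$-comb in $V$. Insert a new point immediately below $\eta_r$, with $\eta_r$ in its $(0,0)$-cone, and add a leaf $z$ in its $(1,0)$-cone. The points $\eta_i\wedge z$ are distinct and have the required labels. Add a new $n$-set $S$ over $z$ with $f(S,\eta_i\wedge z)=c_{\eta_i}$. This shows that the comb is consistent.

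Let $\eta,\nu$ be two terms of an up-$1$-comb. Their labels at $\eta\wedge\nu$ have the same first coordinate. Suppose both instances hold for some $S$ over $z$. Since $c_\eta\neq c_\nu$, we have $\eta\wedge z\ne\nu\wedge z$, say $\eta\wedge z<\nu\wedge z$. Then $\eta\wedge\nu=\eta\wedge z$, and $\nu$ lies in the same cone as $z$ at this point. So the labels of $\eta$ and $\nu$ there have different first coordinates, a contradiction.
\end{proof}

\begin{proposition}\label{prop:nctp}
In $T_n$, no formula with $|x|<n$ has CTP.
\end{proposition}

\begin{proof}
Suppose $\varphi(x,y)$ has CTP with $(a_\eta)$ and $k$, and $|x|<n$. By adding dummy parameters and using Fact \ref{fact:model}, we may assume that the tree is strongly indiscernible. We may also assume that $a_\eta$ enumerates a substructure $A_\eta$ with $P(A_\eta)\neq\emptyset$.

Let $K$ be the set of values of the coordinates that do not depend on $\eta$. Then
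\begin{equation}\label{eq:sun}
A_\eta\cap A_\nu=K\qquad\text{for }\eta\neq\nu.
\end{equation}
To see this, assume $\nu$ is not an initial segment of $\eta$. Extending $\nu$ does not change the quantifier-free type of $(\eta,\nu)$. So a coordinate of $a_\nu$ that lies in $A_\eta$ is constant above $\nu$, and hence constant on the whole tree.

Put $\eta_i=0^i1$ and $A_i=A_{\eta_i}$. By Ramsey's theorem and compactness, there is $b$ satisfying every $\varphi(x,a_{\eta_i})$ such that $(a_{\eta_i})_{i<\omega}$ is indiscernible over $b$. This sequence is also indiscernible over $B:=\la bK\ra$. For $j<k$, put $A^j=A_{\eta_20^j}$. Choose an automorphism $\sigma_j$ that fixes $a_{\eta_i}$ for all $i\neq2$ and sends $a_{\eta_2}$ to $a_{\eta_20^j}$. Let
\[
D=\la A_0A_1A_3A_4\ra,\quad D_0=\la DA_2\ra,\quad E=\la DA^0\dots A^{k-1}\ra,\quad F=\la BA_2\ra.
\]
Let $Q=P(D)$, and let $Q'$ be the subtree generated by $Q\cup P(B)$. We will build an extension of $E$ containing a realization of the path $\{\eta_20^j:j<k\}$.

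\claim{1} No region of $Q$ meets both $Q'$ and $P(E)$.

\pfclaim{1} Suppose first that a region $N$ contains both $s\in P(B)$ and $e_2\in P(A_2)$. Let $e_i$ be the corresponding coordinate of $a_{\eta_i}$. The sequence $(s\wedge e_i)_i$ is indiscernible and lies in a chain, so it is monotone. Reversing the indices $0,\dots,4$ if necessary, assume $s\wedge e_2\le s\wedge e_4$.

Now $s\wedge e_2\in N$ lies below $e_4\in Q$. So $N$ is not a cone. Hence $N=N_d$ for some $d$, and $d\le e_4$. It follows that $s\wedge e_4$ and $e_2\wedge e_4$ both lie in the open interval $(d^-,d)$.

By indiscernibility over $s$, the sequence $e_1\wedge e_4,\ e_2\wedge e_4,\ e_3\wedge e_4$ is monotone, and all three terms compare in the same way with $s\wedge e_4$. The outer terms belong to $Q$. So they are both at most $d^-$ or both at least $d$. The same then holds for the middle term, a contradiction.

Each $\sigma_j$ preserves every region. Therefore the regions meeting $P(B)$ are disjoint from all $P(A^j)$. The claim follows from the first assertion of Lemma \ref{lem:regions}. $\dashv$

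\medskip
By Lemma \ref{lem:regions}, $Q'\cup P(E)$ and $Q'\cup P(D_0)$ are subtrees, and $Q'\cap P(E)=Q$. Moreover, the identity on $Q'$ and $\sigma_j$ on $P(D_0)$ combine to an embedding
\[
\tau_j:Q'\cup P(D_0)\longrightarrow Q'\cup P(E).
\]
Its domain contains $P(F)$.

We define a structure $G\supseteq E$, at first without $f$. Its tree is $Q'\cup P(E)$. Its other sorts are those of $E$, together with a new point $\tilde w$ for each $w\in(U(F)\cup C(F))\setminus D_0$. If such a $w$ lies in $U$, then it is a coordinate of $b$, and we put $\pi(\tilde w)=\pi(w)\in Q'$. Define $\rho_j:F\to G$ by
\[
\rho_j(w)=\begin{cases}\tau_j(w)&\text{if }w\in P(F),\\ \sigma_j(w)&\text{if }w\in F\cap D_0,\\ \tilde w&\text{otherwise.}\end{cases}
\]
The first two cases agree where they overlap. Each $\rho_j$ is injective and preserves the labeled tree and $\pi$.

\claim{2} The maps $\rho_j$ agree on $B$. If $j\neq l$, $w,w'\in A_2\cup B$ and $\rho_j(w)=\rho_l(w')$, then $w=w'\in B$.

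\pfclaim{2} A point of $B\cap D_0$ is a term in $a_{\eta_0},\dots,a_{\eta_4}$. By indiscernibility over $B$, it is the same term in $a_{\eta_3},\dots,a_{\eta_7}$. So every $\sigma_j$ fixes it. On $B\setminus D_0$, the definition of $\rho_j$ does not involve $j$. This proves the first assertion.

The second follows by injectivity if $w$ or $w'$ lies in $B$. If both lie in $A_2$, their common image lies in $A^j\cap A^l$, which is $K$ by \eqref{eq:sun}. Both maps fix $K$ pointwise, so $w=w'\in K$. $\dashv$

\claim{3} The function $f$ of $E$ extends to $G$ so that $f(\rho_j\alpha)=\rho_jf(\alpha)$ for all $j<k$ and all addresses $\alpha$ of $F$.

\pfclaim{3} We check that these requirements do not conflict. Suppose $\rho_j\alpha$ is an address of $E$. The map $\rho_j$ sends $F\setminus D_0$ outside $E$, so $\alpha$ is an address of $F\cap D_0$. There $\rho_j$ is the automorphism $\sigma_j$, and the requirement already holds.

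Next suppose $\rho_j(S,\beta)=\rho_l(S',\beta')$ with $j\ne l$. Since $U(F)\subseteq A_2\cup B$, Claim 2 gives $S=S'\subseteq B$. Every point of $U(B)\setminus K$ is a coordinate of $b$, and $|S|=n>|b|$. Hence $S$ meets $K$, and the point $z$ over which $S$ lies belongs to $K$.

The point $\beta\le z$ is a meet of points of $P(A_2)\cup P(B)$. As the points below $z$ form a chain, $\beta=z\wedge e$ for a single such point $e$. Since $z\in A_2\cap B$, we get $\beta\in A_2\cup B$. The same holds for $\beta'$, so $\beta=\beta'\in B$ by Claim 2. Thus $f(S,\beta)\in B$, and the two requirements agree.

Send all remaining addresses to a new point of $C$. $\dashv$

\medskip
Now $G\in\CK_n$, and each $\rho_j$ is an embedding. Embed $G$ in $\MM$ over $E$, and let $b'$ be the image of $\rho_j(b)$, which does not depend on $j$. By quantifier elimination, $b'a_{\eta_20^j}\equiv ba_{\eta_2}$ for all $j<k$. So a path of size $k$ is consistent, a contradiction.
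\end{proof}

\begin{theorem}\label{thm:ctp}
For every $n\geq1$, the least number of free variables in a formula of $T_n$ with CTP is exactly $n$. The same holds for WP.
\end{theorem}

\begin{proof}
Combine Propositions \ref{prop:weave} and \ref{prop:nctp} with Lemma \ref{lem:impl}.
\end{proof}

\begin{corollary}
For $n\geq2$, the theory $T_n$ is NATP and has a $(2,1,1)$-weave. Hence $\mathrm{NCTP}\subsetneq\mathrm{NATP}$ and $\mathrm{NWP}\subsetneq\mathrm{NGP}$.
\end{corollary}

\begin{proof}
If $T_n$ had ATP, then a formula with $|x|=1$ would have ATP by Fact \ref{fact:known}(i). That formula would have CTP, contrary to Theorem \ref{thm:ctp}. For the second strict inclusion, recall that both NATP and NWP imply NGP \cite{Han25}.
\end{proof}

\section{Positive maximality in many variables}\label{sec:pm}

Bailetti \cite{Bai24} obtained his examples of PM$^{(k)}$ theories by amalgamation. We combine a construction of that kind with the fibers of Section \ref{sec:ctp}.

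\begin{definition}
Fix $n\ge1$. Let $\CH_n$ be the class of finite structures with sorts $Y,Z,U$ and the following data:
\begin{itemize}
\item[$\ast$] a function $\pi:U\to Z$,
\item[$\ast$] a family $\CN$ of subsets of $Y$, each with at least two elements,
\item[$\ast$] a graph $\Gamma_z$ on $Y$ for each $z\in Z$,
\item[$\ast$] a set $R_S\subseteq Y$ for each $n$-element subset $S$ of a fiber of $\pi$.
\end{itemize}
The last three are coded by relations, with one symbol for the members of $\CN$ of each size. The axioms are the following.
\begin{itemize}
\item[(H1)] If $S$ lies over $z$, then $R_S$ is a clique of $\Gamma_z$.
\item[(H2)] No member of $\CN$ is a clique of any $\Gamma_z$.
\end{itemize}
\end{definition}

To amalgamate $B$ and $E$ over $D=B\cap E$, take the union of the relations and add the edges required by (H1). An added edge belongs to some $\Gamma_z$ with $z\in D$, and joins $B\setminus D$ to $E\setminus D$. To check (H2), let $W\in\CN$, say $W\subseteq B$. If $z\in B$ or $W\subseteq D$, then $W\cup\{z\}$ lies in one of the two structures, where nothing has changed. Otherwise $W$ contains a point of $B\setminus D$, and this point is isolated in $\Gamma_z$.

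For each $m$ there are only finitely many $m$-generated members of $\CH_n$ up to isomorphism, and each is described by one quantifier-free formula. So the theory $T'_n$ of the Fra\"iss\'e limit is $\omega$-categorical and eliminates quantifiers.

\begin{theorem}\label{thm:pm}
For all $n\geq1$ and $k\geq3$, the least number of free variables in a PM$^{(k)}$ formula of $T'_n$ is exactly $n$.
\end{theorem}

\begin{proof}
Consider the formula $y\in R_{\{x_1,\dots,x_n\}}$. Given a finite $k$-uniform hypergraph, let $Y$ be its vertex set and $\CN$ its set of non-edges. A consistent set contains no non-edge, by (H1) and (H2). Conversely, given a clique $X$, add a point $z$ whose graph has exactly the edges inside $X$. Then add a set $S$ over $z$ with $R_S=X$. So this formula is PM$^{(k)}$.

For the lower bound we may assume $k=3$, by Lemma \ref{lem:impl}. Suppose $\varphi(x,y)$ is PM$^{(3)}$ and $|x|<n$. By Fact \ref{fact:model}, take an indiscernible witness $(a_v)$ indexed by the generic ordered $3$-uniform hypergraph. We may assume that each $a_v$ enumerates a substructure.

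Choose an infinite clique $v_0<v_1<\cdots$, and let $A_i$ be the substructure enumerated by $a_{v_i}$. There is $b$ satisfying every $\varphi(x,a_{v_i})$ such that $(a_{v_i})_i$ is indiscernible over $b$. By indiscernibility, the $A_i$ pairwise intersect in the substructure $K$ given by the constant coordinates. Also $B:=\la bK\ra$ meets each $A_i$ in $K$. Since $\pi$ is unary,
\[
M:=B\cup A_0\cup A_1\cup A_2\qquad\text{and}\qquad F_i:=B\cup A_i\quad(i<3)
\]
are substructures. Call the three sets $A_i\setminus K$ the {\it petals}.

Choose a non-edge $w_0<w_1<w_2$, and let $E=\la a_{w_0}a_{w_1}a_{w_2}\ra$. All increasing pairs of indices have the same quantifier-free type. So we can identify the universe of $E$ with $A_0\cup A_1\cup A_2$ through $a_{w_i}\mapsto a_{v_i}$. The structures $E$ and $M$ then agree on $\pi$, and on every subset of $E$ that meets at most two petals.

Define $G$ on the universe of $M$, with the same sorts and the same $\pi$. An instance of a relation holds in $G$ exactly in the following cases.
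\begin{itemize}
\item[(i)] Its arguments lie in $E$, and it holds in $E$.
\item[(ii)] Its arguments lie in one $F_i$, and it holds in $M$.
\item[(iii)] It is an edge of some $\Gamma_z$ with $z\in E$, it has an argument outside $E$, and it holds in $M$.
\end{itemize}
Then $E$ and all $F_i$ are substructures of $G$. Moreover, on sets meeting at most two petals,
\begin{itemize}
\item[(iv)] every instance that holds in $G$ holds in $M$,
\item[(v)] for $z\in E$, every edge of $\Gamma_z$ in $M$ is an edge in $G$.
\end{itemize}

\claim{1} $G$ satisfies (H1).

\pfclaim{1} Let $y\neq y'$ belong to $R_S$ in $G$, with $S$ over $z$. The points of $U(M)\setminus E$ are coordinates of $b$, and $|S|>|b|$. So $S$ meets $E$, and $z\in E$. If both memberships hold by (i), use (H1) in $E$. Otherwise one of them holds by (ii), say $S\cup\{y\}\subseteq F_i$. Then $S\cup\{z,y,y'\}$ meets at most two petals. By (iv), (H1) in $M$, and (v), the pair $yy'$ is an edge of $\Gamma_z$ in $G$. $\dashv$

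\claim{2} $G$ satisfies (H2).

\pfclaim{2} Suppose $W\in\CN$ is a clique of $\Gamma_z$ in $G$. By (H2) in $E$, either $z\notin E$ or $W\not\subseteq E$. In the first case all edges of $\Gamma_z$ come from (ii). In the second case $W\in\CN$ comes from (ii). Either way $W$ meets at most one petal, so $W\cup\{z\}$ meets at most two. By (iv), this contradicts (H2) in $M$. $\dashv$

\medskip
Thus $G\in\CH_n$. Embed it in $\MM$ over $E$, and let $b'$ be the image of $b$. By quantifier elimination, $\varphi(b',a_{w_i})$ holds for all $i<3$. So a non-edge is consistent, a contradiction.
\end{proof}

This completes the table in the introduction. In higher arity, Theorem \ref{thm:short} applies, but we have not determined the optimal number of variables. One variable is known to suffice for NIP$_k$ \cite{CPT19} and for NFOP$_k$ \cite{ACT23}.

\begin{question}
Is the number of free variables bounded for the properties OP$_k$ with $k\geq3$, or for TP$_2^{*k}$ with $k\geq2$, introduced in \cite{Kim26}?
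\end{question}

\end{document}
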